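\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathsf{P}}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\title{Sharp identification of mediational effects of longitudinal modified treatment policies under unmeasured confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

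\begin{document}
\maketitle

\begin{abstract}
Interventional mediation effects of longitudinal modified treatment policies are identified by a g-formula when positivity holds and no treatment or mediator is subject to unmeasured confounding. We determine what the data identify when these conditions fail. Confounding is bounded at each timepoint by an arbitrary concave function, which covers exchangeability, the marginal sensitivity model, and the absence of any assumption. For every pair of policies and any number of timepoints, and without positivity, the identified set of the interventional mean is an interval whose endpoints are obtained by inserting one concave map after each regression in the g-formula. We derive from this a necessary and sufficient condition for point identification, and sharp bounds on direct and indirect effects for standard policy comparisons. When the confounding bound is placed on entire counterfactual trajectories, we again find the exact interval, and we prove that computing it is NP-hard already with one timepoint.
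\end{abstract}

\section{Introduction}

Interventional direct and indirect effects replace a mediator by a random draw from one of its counterfactual distributions. They remain identifiable when confounders of the mediator and outcome are affected by treatment, which makes them well suited to longitudinal studies \citep{VT17,DWR23}. \citet{GHW25} extended them to longitudinal modified treatment policies (LMTPs), which may depend on the natural value of treatment \citep{HR13,DWHS23}. Their main theorem identifies the interventional mean as $\theta=\sum_{\bar m}\varphi(\bar m)\lambda(\bar m)$, where the mean outcome $\varphi(\bar m)$ under fixed mediators and the counterfactual mediator law $\lambda$ are given by sequential regressions. It assumes exchangeability and positivity for every treatment and every mediator. These are demanding conditions. In particular, randomizing the treatment secures neither of them for the mediator.

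Sensitivity analysis replaces exchangeability by a bound on confounding. Under the marginal sensitivity model of \citet{Tan06}, sharp bounds for a single treatment were found by \citet{DG23}. For static longitudinal strategies, \citet{Tan23} formulated one model that restricts counterfactual outcomes and another that restricts covariates and outcomes jointly. He represented the sharp bounds by convex programs, showed that the two models give the same bounds, and studied their simultaneous attainment across strategies. Our two assumptions on confounding are patterned on his. Related work treats incremental interventions \citep{SBK26}, dynamic regimes without sensitivity parameters \citep{AF26}, and positivity violations for modified treatment policies \citep{KSRM26}.

For mediation, \citet{DV16} and \citet{OL26} bound natural effects of a single treatment. The closest result to ours is that of \citet{FMF23}, who bound path-specific effects by shifting the outcome law upward and then shifting the mediator law toward values with large outcome bounds. We use the same ordering idea. Their model excludes mediator--outcome confounding, and their sharpness result excludes the time-varying case. We know of no sharp result for longitudinal interventional effects under confounding of both treatments and mediators.

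The difficulty is that $\theta$ is bilinear in counterfactual quantities from many regimes, which share parts of their histories. Sharp bounds for each regime need not combine into a sharp bound for $\theta$. We therefore determine the \emph{joint} identified set. Theorem~\ref{thm:main} shows that the set for $(\varphi,\lambda)$ is the product of a box and an explicit polytope, and gives the interval for $\theta$ in closed form. It contains the theorem of \citet{GHW25} as the case of no confounding, and Corollary~\ref{cor:point} says exactly where exchangeability is needed. Theorem~\ref{thm:effects} treats the direct and indirect effects. Theorem~\ref{thm:traj} gives the exact interval under a stronger assumption on whole trajectories, and Theorem~\ref{thm:hard} shows that this interval cannot be computed efficiently unless $\mathrm P=\mathrm{NP}$.

Section~\ref{sec:setup} sets out the causal model. Section~\ref{sec:iden} states the results, Section~\ref{sec:ex} works through two examples, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the supplement.

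\section{Model setup}\label{sec:setup}

\subsection{Notation}

The data are $X=(L_1,A_1,Z_1,M_1,\ldots,L_\tau,A_\tau,Z_\tau,M_\tau,Y)\sim\P$, with covariates $L_t$, treatments $A_t$, intermediate confounders $Z_t$, mediators $M_t$, and outcome $Y$. As in \citet{GHW25}, the mediators take finitely many values, and $\M$ denotes the set of sequences $\bar m=(m_1,\ldots,m_\tau)$. Covariates and treatments take values in arbitrary standard Borel spaces. The outcome takes values in a closed set $\mathcal Y$ with $\{0,1\}\subseteq\mathcal Y\subseteq[0,1]$.

We put $K=2\tau$ and call $(E_1,\ldots,E_K)=(A_1,M_1,\ldots,A_\tau,M_\tau)$ the \emph{nodes}. We write $H_k$ for all variables preceding $E_k$, and set $H_{K+1}=X$. For a history $h$, $\M(h)$ is the set of sequences in $\M$ that extend the mediators recorded in $h$.

\subsection{Structural equation model and definition of causal effects}

In a \emph{model}, each variable is a measurable function of its predecessors and of an exogenous variable. The joint law of the exogenous variables is unrestricted. The \emph{identified set} of a quantity is the set of its values over all models that generate $\P$ and satisfy the stated assumptions.

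An LMTP $\d$ replaces the natural value $a$ of $A_t$ by $\d_t(a,h)$, where $h$ is the history under the intervention so far. Fix two policies $\d'$ and $\d^\star$. Let $\bar J(\d)$ be an independent draw from the marginal law of the counterfactual mediator sequence $\bar M(\d)$. The parameter of interest is
\begin{equation}\label{eq:theta}
\theta=\theta(\d',\d^\star)=\E[Y(\d',\bar J(\d^\star))]=\sum_{\bar m\in\M}\varphi(\bar m)\lambda(\bar m),
\end{equation}
where $\varphi(\bar m)=\E[Y(\d',\bar m)]$ and $\lambda(\bar m)=\P\{\bar M(\d^\star)=\bar m\}$. The last equality uses only the independence of the draw. The direct and indirect effects are
\[
DE=\theta(\d',\d^\star)-\theta(\d^\star,\d^\star),\qquad IE=\theta(\d',\d')-\theta(\d',\d^\star).
\]

A \emph{plan} $\delta$ assigns the value $\delta(e,h)$ at a node with natural value $e$ and history $h$. We use two kinds, each with a \emph{target} $W$.
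\begin{itemize}
\item The \emph{outcome plan} for $(\d,\bar m)$ applies $\d$ to the treatments and sets the mediators to $\bar m$. Its target is $W=Y$, and we put $\W(h)=\mathcal Y$. For this plan we only consider histories with $\bar m\in\M(h)$.
\item The \emph{mediator plan} for $\d$ applies $\d$ to the treatments and leaves the mediators alone. Its target is $W=\bar M$, and we put $\W(h)=\M(h)$.
\end{itemize}
Let $X_k^\delta$ be the counterfactual data vector, recording assigned values, when the plan is followed from node $k$ onward and earlier nodes are left alone. Let $W_k^\delta\in\W(H_k)$ be its target. Thus $X_{K+1}^\delta=X$, while $W_1^\delta$ is $Y(\d,\bar m)$ or $\bar M(\d)$. We drop $\delta$ from the notation when it is clear.

\section{Identification of interventional mediation effects}\label{sec:iden}

\subsection{Assumptions and sequential regression}

Call $(h,e)$ an \emph{override} if $\delta(e,h)\ne e$. When $(H_k,E_k)$ is not an override, $X_k=X_{k+1}$, so assumptions are needed only at overrides. By the Lebesgue decomposition, there is a null set for the law of $(H_k,E_k)$ outside which the law of $(H_k,\delta(E_k,H_k))$ is absolutely continuous with respect to it. An override is \emph{unsupported} if $(h,\delta(e,h))$ lies in that null set. At a discrete node, this means that the assigned value has conditional probability zero. By \emph{positivity} we mean that unsupported overrides have probability zero.

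A \emph{distortion} is a continuous, concave, nondecreasing map $\psi:[0,1]\to[0,1]$ with $\psi(1)=1$. For each plan the analyst specifies distortions $\psi_k=\psi_k(\cdot\mid h,e)$, measurable in $(h,e)$. By convention, $\psi_k=\id$ when there is no override, and $\psi_k\equiv1$ at unsupported overrides.

\begin{assumption}[Bounded confounding of the target]\label{as:target}
For each $k$ and almost every override $(h,e)$, with $e'=\delta(e,h)$,
\[
\P(W_k\in B\mid H_k=h,E_k=e)\le\psi_k\{\P(W_{k+1}\in B\mid H_k=h,E_k=e')\}\quad\text{for all Borel }B.
\]
\end{assumption}

Both sides concern the target obtained by assigning $e'$ and then following the plan. The assumption compares units who are moved to $e'$ with units who take $e'$ naturally, as do the single-timepoint conditions of \citet{HR13} and \citet{SRRS26}. It says that no test based on the target separates these groups better than the ROC curve $\psi_k$, in the manner of the trade-off functions of \citet{DRS22}. The choice
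\begin{equation}\label{eq:msm}
\psi^\Gamma(v)=\min\{\Gamma v,\ 1-(1-v)/\Gamma\}
\end{equation}
confines the likelihood ratio between the groups to $[1/\Gamma,\Gamma]$, as in the marginal sensitivity model. The choice $\min\{v+\epsilon,1\}$ bounds their total variation distance by $\epsilon$. The choice $\psi^\infty\equiv1$ assumes nothing, as in \citet{Man90}.

The exchangeability condition of \citet{GHW25} implies Assumption~\ref{as:target} with $\psi_k=\id$ at every supported override. Indeed, $X_k$ and $X_{k+1}$ are the same function of $H_k$, the value assigned at node $k$, and later exogenous variables. At every node where an override can occur, their condition makes the latter independent of $E_k$ given $H_k$.

For a set $B$, start from $\R_{K+1}=\one\{W\in B\}$ and define, for $k=K,\ldots,1$,
\begin{equation}\label{eq:rec}
\begin{aligned}
\Q_k(h,e)&=\E[\R_{k+1}\mid H_k=h,E_k=e],\\
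\R_k&=\one\{B\cap\W(H_k)\ne\emptyset\}\ \psi_k\{\Q_k(H_k,\delta(E_k,H_k))\mid H_k,E_k\}.
\end{aligned}
\end{equation}
Put $\kappa(B)=\E[\R_1]$. Our conventions make $\kappa$ independent of the versions of the conditional expectations. With $\psi_k=\id$, this is the sequential regression of \citet{BR05}.

Write $\kappa^{\bar m}$ for the outcome plan of $(\d',\bar m)$ and $\kappa^\star$ for the mediator plan of $\d^\star$. Define
\[
\varphi^+(\bar m)=\int_0^1\kappa^{\bar m}((y,1])\,dy,\qquad
\varphi^-(\bar m)=1-\int_0^1\kappa^{\bar m}([0,y))\,dy.
\]
For an enumeration $\sigma=(\bar m^{(1)},\bar m^{(2)},\ldots)$ of $\M$, let $B_j$ be the set of its first $j$ elements, and put
\[
\lambda^\sigma(\bar m^{(j)})=\kappa^\star(B_j)-\kappa^\star(B_{j-1}).
\]
For $f:\M\to\mathbb R$, let $\Ch(f)=\sum_{\bar m}f(\bar m)\lambda^\sigma(\bar m)$, where $\sigma$ lists $\M$ in decreasing order of $f$. This is the Choquet integral of $f$ \citep{Den94}, evaluated by the greedy rule of \citet{Edm70}.

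\begin{theorem}[Sharp identification]\label{thm:main}
Let $\P$, the policies, and the distortions be arbitrary. Under Assumption~\ref{as:target} for the outcome plans of $\d'$ and the mediator plan of $\d^\star$, the identified set of $(\varphi,\lambda)$ is
\[
\prod_{\bar m\in\M}[\varphi^-(\bar m),\varphi^+(\bar m)]\ \times\ \Lambda,
\]
where $\Lambda$ is the set of laws on $\M$ with $\lambda(B)\le\kappa^\star(B)$ for all $B$. The set $\Lambda$ is the convex hull of the $\lambda^\sigma$. The identified set of $\theta$ is
\[
\big[-\Ch(-\varphi^-),\ \Ch(\varphi^+)\big].
\]
\end{theorem}

\begin{proof}
See Section~\ref{s:main} of the supplement.
\end{proof}

No positivity or smoothness of the policies is assumed. For a binary outcome, each endpoint takes two passes of \eqref{eq:rec} per mediator sequence, as does the point-identified formula.

Under positivity, let $\varphi^0$ and $\lambda^0$ be the values obtained with $\psi_k=\id$ throughout. These are the sequential regression functionals of \citet{GHW25}, and with these distortions Theorem~\ref{thm:main} reduces to their formula $\theta=\sum\varphi^0\lambda^0$. An unbounded integrable outcome is covered in this case by applying the theorem to each $\one\{Y>y\}$.

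The theorem also tells us when that formula survives confounding. Let $\G^\delta$ be the g-formula law of a plan, under which covariates, natural values, and the outcome are drawn from their observed conditional laws given the assigned history.

\begin{corollary}[Point identification]\label{cor:point}
In Theorem~\ref{thm:main}, suppose that $\psi_k(0)=0$ almost surely for all plans and nodes. Then $\theta$ is point identified if and only if both of the following hold.
\begin{enumerate}
\item[(i)] For each outcome plan with $\lambda^0(\bar m)>0$, at $\G^\delta$-almost every override with $\psi_k\ne\id$, the $\G^\delta$-law of $Y$ given the history and the assigned value is a point mass.
\item[(ii)] The same holds for the mediator plan, with $\varphi^0(\bar M)$ in place of $Y$.
\end{enumerate}
In that case $\theta=\sum_{\bar m}\varphi^0(\bar m)\lambda^0(\bar m)$.
\end{corollary}

\begin{proof}
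See Section~\ref{s:point} of the supplement.
\end{proof}

\subsection{Direct and indirect effects}

Subtracting two intervals from Theorem~\ref{thm:main} can be very conservative, because the two terms of each effect share $\varphi$ or $\lambda$. We use a prime or a star to indicate which policy a quantity is computed for, so that
\[
DE=\sum_{\bar m}(\varphi'-\varphi^\star)(\bar m)\,\lambda^\star(\bar m),\qquad IE=\sum_{\bar m}\varphi'(\bar m)\,(\lambda'-\lambda^\star)(\bar m).
\]

\begin{assumption}[Distinct policies]\label{as:distinct}
(i) For all $t$, $a$, and $h$, if $\d'_t(a,h)=\d_t^\star(a,h)$, then both equal $a$. (ii) There is a value $a^\circ$ with $\d'_\tau(a^\circ,h)\ne\d^\star_\tau(a^\circ,h)$ for all $h$.
\end{assumption}

This holds for static regimes that differ at every timepoint, and for shifts of treatment in opposite directions. It also holds when the ventilation policy of \citet{GHW25} is compared with the status quo, leaving censoring aside.

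The outcome plans of the two policies share the counterfactual $Y_K$, in which only the last mediator is set, so we use the same $\psi_K$ for both. For fixed $\bar m$, let $\mathcal R(\bar m)$ be the convex set of kernels $\rho(h,e)$ that are allowed as the law of $Y_K$ given $(H_K,E_K)=(h,e)$. That is, $\rho(h,m_\tau)$ is the observed conditional law of $Y$, and $\rho$ satisfies Assumption~\ref{as:target} at node $K$. Let $\varphi'^{\pm}(\bar m;\rho)$ and $\varphi^{\star\pm}(\bar m;\rho)$ be the bounds obtained by starting \eqref{eq:rec} from $\R_K=\rho(H_K,E_K)(B)$. Define
\[
\Delta^+(\bar m)=\sup_{\rho\in\mathcal R(\bar m)}\{\varphi'^{+}(\bar m;\rho)-\varphi^{\star-}(\bar m;\rho)\},\qquad
\Delta^-(\bar m)=\inf_{\rho\in\mathcal R(\bar m)}\{\varphi'^{-}(\bar m;\rho)-\varphi^{\star+}(\bar m;\rho)\}.
\]
The first objective is concave in $\rho$ and the second is convex. For static regimes that differ at every timepoint, the two recursions use $\rho$ on disjoint histories, so that $\Delta^+=\varphi'^+-\varphi^{\star-}$ and $\Delta^-=\varphi'^--\varphi^{\star+}$.

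\begin{theorem}[Direct and indirect effects]\label{thm:effects}
Under Assumption~\ref{as:target} for all plans of both policies, and Assumption~\ref{as:distinct}, the identified set of $(\varphi',\varphi^\star,\lambda',\lambda^\star)$ is $\prod_{\bar m}\mathcal D(\bar m)\times\Lambda'\times\Lambda^\star$, where
\[
\mathcal D(\bar m)=\bigcup_{\rho\in\mathcal R(\bar m)}[\varphi'^-(\bar m;\rho),\varphi'^+(\bar m;\rho)]\times[\varphi^{\star-}(\bar m;\rho),\varphi^{\star+}(\bar m;\rho)].
\]
The identified set of $DE$ is an interval with endpoints $-\Ch^\star(-\Delta^-)$ and $\Ch^\star(\Delta^+)$. The identified set of $IE$ is
\[
\Big[-\max_f\{\Ch'(-f)+\Ch^\star(f)\},\ \max_f\{\Ch'(f)+\Ch^\star(-f)\}\Big],
\]
where $f$ ranges over the vertices of $\prod_{\bar m}[\varphi'^-(\bar m),\varphi'^+(\bar m)]$. Without Assumption~\ref{as:distinct}, these bounds remain valid.
\end{theorem}

In a sequentially randomized trial only the mediators are confounded. Knowing that the treatments were randomized does not shorten the bounds on $\varphi'$ any further than setting their distortions to the identity.

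\begin{proposition}[Randomized treatments]\label{prop:trial}
Suppose that positivity holds at the treatment nodes for both policies, and that the exogenous variable of each treatment is independent of all later exogenous variables given the history. Impose Assumption~\ref{as:target} at the mediator nodes for the outcome plans of $\d'$. Then $\lambda'$ and $\lambda^\star$ equal their g-formula values, and the identified set of $\varphi'$ is the box of Theorem~\ref{thm:main} with $\psi_k=\id$ at the treatment nodes. The identified set of $IE$ is therefore the range of $\sum\varphi'(\lambda'-\lambda^\star)$ over this box, for any pair of policies.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:effects} and Proposition~\ref{prop:trial}]
See Section~\ref{s:effects} of the supplement.
\end{proof}

\subsection{Bounds on the confounding of whole trajectories}

The exchangeability condition of \citet{GHW25} concerns future covariates as well as the outcome. We now relax it in a way that retains this feature. Let $\Gamma_k(h,e,e')\in[1,\infty]$ be measurable, equal to $1$ if $e=e'$, and equal to $\infty$ at unsupported overrides.

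\begin{assumption}[Bounded confounding of the trajectory]\label{as:traj}
For each outcome plan of $\d'$, each $k$, and almost every override $(h,e)$ with assigned value $e'$ and $\Gamma=\Gamma_k(h,e,e')<\infty$, the law of $X_k$ given $(H_k,E_k)=(h,e)$ lies between $1/\Gamma$ and $\Gamma$ times the law of $X_{k+1}$ given $(H_k,E_k)=(h,e')$.
\end{assumption}

Different mediator sequences now constrain one another through their shared covariates, and the identified set of $\varphi$ need not be a box. We compute its support function by a recursion on laws.

Fix $w:\M\to\mathbb R$, with positive and negative parts $w_+$ and $w_-$. For a history $h$, let
\[
I(h)=\Big[-\sum_{\bar m\in\M(h)}w_-(\bar m),\ \sum_{\bar m\in\M(h)}w_+(\bar m)\Big].
\]
For a law $\nu$ on a compact set $\W\subset\mathbb R$, let $\psi\nu$ be the law on $\W$ with survival function $\psi\{\nu(y,\infty)\}$ for $y<\max\W$. Let $\bigoplus_j\nu_j$ be the law whose quantile function is the sum of those of the $\nu_j$. Starting from the point mass $\T_{K+1}(X)$ at $w(\bar M)Y$, define
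\begin{align*}
\N_k(h,e')&=\E[\T_{k+1}(H_{k+1})\mid H_k=h,E_k=e'],\\
\tilde\N_k(h,e,e')&=\psi^{\Gamma_k(h,e,e')}\N_k(h,e')\quad\text{on }I(h,e'),\\
\T_k(h)&=\begin{cases}
\E[\tilde\N_k(h,E_k,\d'(E_k,h))\mid H_k=h]&\text{at a treatment node},\\[2pt]
\bigoplus_m\E[\tilde\N_k(h,E_k,m)\mid H_k=h]&\text{at a mediator node}.
\end{cases}
\end{align*}
Here the expectation of a law is a mixture. Let $\V(w)$ be the mean of the law $\E[\T_1(H_1)]$.

\begin{theorem}[Sharp identification under trajectory bounds]\label{thm:traj}
Impose Assumption~\ref{as:traj}, and Assumption~\ref{as:target} for the mediator plan of $\d^\star$. The identified set of $\lambda$ is $\Lambda$. For every $w$ and every $\lambda\in\Lambda$, the maximum of $\sum w\varphi$ over models with mediator law $\lambda$ is $\V(w)$. The identified set of $\theta$ is
\[
\big[-\max_\sigma\V(-\lambda^\sigma),\ \max_\sigma\V(\lambda^\sigma)\big].
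\]
\end{theorem}

\begin{proof}
See Section~\ref{s:traj} of the supplement.
\end{proof}

If $\lambda$ is identified, for example because $\d^\star$ is the status quo, each endpoint takes one pass of the recursion. In general there is a maximum over enumerations, and the next result shows that no efficient formula can replace it unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}[Hardness]\label{thm:hard}
Let $\tau=1$, with no baseline covariates, a binary treatment, $\d'\equiv1$, and $\d^\star\equiv0$. Take $\Gamma=2$ at the treatment node for all plans, and $\Gamma=1$ at the mediator node. Given a finite rational probability table $\P$, it is NP-hard to compute the upper endpoint in Theorem~\ref{thm:traj}. The same holds if the assumptions are placed directly on the exogenous variables: the law of $(U_Z,U_M,U_Y)$ given $A=0$ lies between $1/2$ and $2$ times its law given $A=1$, and $U_M$ is independent of $U_Y$ given $(A,Z)$.
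\end{theorem}

\begin{proof}
See Section~\ref{s:hard} of the supplement.
\end{proof}

\section{Illustrative examples}\label{sec:ex}

Let $\tau=1$, let $A$ and $M$ be independent fair coins, and let $Y$ be binary with $\P(Y=1\mid A,M)=1/4+M/2$. Take $\d'\equiv1$, $\d^\star\equiv0$, and the distortion \eqref{eq:msm} with $\Gamma=2$ at every override. The g-formula gives $\theta=1/2$ and $DE=IE=0$. Half of the units are overridden at each node that is intervened on, so each such step of \eqref{eq:rec} sends $v$ to the average of $v$ and $\min\{2v,(1+v)/2\}$. This yields
\[
\varphi(0)\in\big[\tfrac9{64},\tfrac{34}{64}\big],\qquad
\varphi(1)\in\big[\tfrac{30}{64},\tfrac{55}{64}\big],\qquad
\lambda(1)\in\big[\tfrac38,\tfrac58\big],\qquad
\theta\in\big[\tfrac{135}{512},\tfrac{377}{512}\big].
\]
Theorem~\ref{thm:effects} gives the sharp bounds $|DE|\le25/64$ and $|IE|\le23/128\approx0.18$. Subtracting intervals for $\theta$ would only give $|IE|\le121/256\approx0.47$.

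Next let $A$, $Z$, and $M$ be independent fair coins, and let $Y=\one\{Z=M\}$. Take $\d'\equiv1$ and let $\d^\star$ be the status quo, with $\Gamma=2$ for the treatment and $\Gamma=1$ for the mediator. Under Assumption~\ref{as:target}, the identified set of $\theta$ is $[3/8,5/8]$. Under Assumption~\ref{as:traj}, each $\varphi(m)$ still ranges over $[3/8,5/8]$, but $\varphi(0)+\varphi(1)=1$ and so $\theta=1/2$. Thus the two assumptions can agree about every fixed mediator value and still disagree about the interventional mean.

\section{Discussion}\label{sec:disc}

The mediational g-formula is the zero-width case of an exact interval that is available for all policies and at every strength of confounding. Whether that interval has a simple form depends on what the sensitivity assumption restricts. Restricting only the targets gives a closed form. Also restricting the covariates can give shorter intervals, but makes the general problem NP-hard.

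Three questions are not settled here. First, we have not shown that the bounds of Theorem~\ref{thm:effects} are sharp when the two policies make a common override, such as preventing censoring. Second, if likelihood ratio bounds are placed on the exogenous variables themselves, our intervals are valid but may be conservative, and Theorem~\ref{thm:hard} is our only result on the exact set. Third, all results are at the population level. Recursion \eqref{eq:rec} suggests a regression estimator, but we have not studied its sampling distribution.

\clearpage
\section*{Supplementary Materials}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHsection}{S\arabic{section}}
\renewcommand{\theHequation}{S\arabic{equation}}

\section{Technical preliminaries}

We fix regular versions of all conditional laws. We use two standard facts about standard Borel spaces \citep{Kal21}. A probability kernel into a product space has a disintegration that is measurable in the parameter. Also, a draw from a probability kernel can be written as a measurable function of the parameter and an independent uniform variable.

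Two models that generate $\P$ can be \emph{mixed}, by appending to every exogenous variable one independent coin that selects the model. The coin is independent of $X$, so conditional laws given observed variables mix with the same weights. Hence $\varphi$ and $\lambda$ mix linearly. Assumption~\ref{as:target} is preserved by concavity, and Assumption~\ref{as:traj} by linearity.

\begin{lemma}\label{lem:dist}
Let $\nu$ be a law on a compact set $\W\subset\mathbb R$ and $\psi$ a distortion. Then $\psi\nu$ is a law on $\W$, and $(\psi\nu)(B)\le\psi\{\nu(B)\}$ for every Borel set $B$.
\end{lemma}

\begin{proof}
Let $q(0)=\max\W$ and $q(s)=\min\{y\in\W:\nu(y,\infty)\le s\}$ for $s\in(0,1]$. For $s\in(0,1)$, we have $q(s)>y$ if and only if $s<\nu(y,\infty)$. Thus $q$ maps Lebesgue measure to $\nu$. Let $S$ have distribution function $\psi$ on $[0,1]$. Its law has an atom $\psi(0)$ at zero and a nonincreasing density $\dot\psi$ on $(0,1)$. Then $q(S)\in\W$ has the survival function that defines $\psi\nu$, and
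\[
\Pr\{q(S)\in B\}\le\psi(0)+\int_{q^{-1}(B)}\dot\psi\le\psi(0)+\int_0^{\nu(B)}\dot\psi=\psi\{\nu(B)\}.\qedhere
\]
\end{proof}

Applying the lemma to $B$ and to its complement gives $\nu/\Gamma\le\psi^\Gamma\nu\le\Gamma\nu$ for finite $\Gamma$.

\section{Sharp identification (Theorem~\ref{thm:main})}\label{s:main}

\begin{proof}
\emph{Step 1: validity.} Fix a plan and a set $B$. We claim that $\P(W_k\in B\mid H_k,E_k)\le\R_k$ almost surely. At $k=K+1$, conditioning on $X$, there is equality. If the claim holds at $k+1$, the tower rule gives $\P(W_{k+1}\in B\mid H_k,E_k)\le\Q_k(H_k,E_k)$. When there is no override, $W_k=W_{k+1}$. At a supported override, the last inequality holds almost surely at the assigned value, by absolute continuity, and we apply Assumption~\ref{as:target} and the monotonicity of $\psi_k$. At an unsupported override, $\psi_k\equiv1$. The indicator in \eqref{eq:rec} is justified because $W_k\in\W(H_k)$. This proves the claim.

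Hence $\P(W_1\in B)\le\kappa(B)$. Integrating over half-lines gives $\varphi^-\le\varphi\le\varphi^+$, and the mediator plan gives $\lambda\in\Lambda$.

\emph{Step 2: extreme laws.} For each outcome plan, choose either the usual or the reversed order on $\mathcal Y$. For the mediator plan, order $\M$ by an enumeration $\sigma$, with $\bar m^{(1)}$ largest. In each case, identify the ordered space with a compact subset of $\mathbb R$. Let $\tilde\nu_{K+1}$ be the point mass at $W$, and define
\[
\nu_k(h,e)=\E[\tilde\nu_{k+1}\mid H_k=h,E_k=e],\qquad
\tilde\nu_k(h,e)=\psi_k(\cdot\mid h,e)\,\nu_k(h,\delta(e,h)).
\]
The distortion is taken on $\W(h)$, which carries $\nu_k(h,\cdot)$. Comparison with \eqref{eq:rec} shows that
\begin{equation}\label{eq:upper}
\tilde\nu_k(H_k,E_k)(B)=\R_k\qquad\text{for every set }B=\{W>y\}\text{ in the chosen order}.
\end{equation}

\emph{Step 3: one model for all plans.} Let $X\sim\P$, let $\xi$ be an independent uniform variable, and let every exogenous variable equal $(X,\xi)$. Each structural function compares its input history with $X$. If the input is an initial segment of $X$, it returns the next coordinate of $X$. Otherwise, under any plan, the first difference is at some node $k$, which we call the \emph{departure}. (On other inputs the function returns a default value.) After a departure at $k$:
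\begin{itemize}
\item covariates and natural treatments take fixed default values;
\item the natural mediators are the coordinates of a single draw from the law $\tilde\nu_k(H_k,E_k)$ of the mediator plan;
\item the outcome is a draw from the law $\tilde\nu_k(H_k,E_k)$ of the outcome plan for $\bar m$, where $\bar m$ is the mediator sequence in its input.
\end{itemize}
The draws use $\xi$. Without intervention, this model generates $X$.

We claim that, for every plan, $W_k$ has law $\tilde\nu_k(H_k,E_k)$ given $(H_k,E_k)$. This is clear at $K+1$. If it holds at $k+1$, then $W_{k+1}$ has law $\nu_k(H_k,E_k)$ given $(H_k,E_k)$. When there is no override, $W_k=W_{k+1}$ and $\tilde\nu_k=\nu_k$. At an override, $X_k$ departs at node $k$, so the claim holds by construction.

Lemma~\ref{lem:dist} now shows that the model satisfies Assumption~\ref{as:target} for every plan. By \eqref{eq:upper}, it has $\lambda=\lambda^\sigma$, and each $\varphi(\bar m)$ equals $\varphi^+(\bar m)$ or $\varphi^-(\bar m)$ according to the order chosen for $\bar m$.

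\emph{Step 4: convexity.} By Steps 1 and 3, each $\lambda^\sigma$ belongs to $\Lambda$. Let $\sigma$ list the values of $f$ as $f_1\ge\cdots\ge f_n$. For $\lambda\in\Lambda$, summation by parts gives
\[
\sum f\lambda=f_n+\sum_{j<n}(f_j-f_{j+1})\lambda(B_j)\le f_n+\sum_{j<n}(f_j-f_{j+1})\kappa^\star(B_j)=\sum f\lambda^\sigma.
\]
Thus $\Lambda$ and the convex hull of the $\lambda^\sigma$ both have support function $\Ch$, and so they coincide. The orders in Step 2 were chosen independently, so mixing the resulting models yields the entire product set. That set is connected and $\lambda\ge0$. By \eqref{eq:theta}, the range of $\theta$ is the interval from $-\Ch(-\varphi^-)$ to $\Ch(\varphi^+)$.
\end{proof}

\section{Point identification (Corollary~\ref{cor:point})}\label{s:point}

\begin{proof}
The condition $\psi_k(0)=0$ implies positivity, so the law of each history and natural value under $\G^\delta$ is absolutely continuous with respect to its observed law. It also makes the indicator in \eqref{eq:rec} redundant. Let a superscript $0$ denote the recursion with all distortions equal to the identity. Evaluating $\Q_k$ at the assigned value and telescoping gives
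\[
\kappa(B)-\kappa^0(B)=\sum_{k=1}^K\E_{\G^\delta}[\psi_k(\Q_k)-\Q_k].
\]
Every term is nonnegative. By backward induction, the sum vanishes if and only if $\psi_k(\Q_k^0)=\Q_k^0$ holds $\G^\delta$-almost surely for all $k$. A distortion other than the identity satisfies $\psi(v)>v$ on $(0,1)$. Therefore
\begin{equation}\label{eq:eq}
\kappa(B)=\kappa^0(B)\iff\text{for all $k$, $\G^\delta$-almost surely, }\psi_k=\id\text{ or }\Q_k^0\in\{0,1\}.
\end{equation}

Since $\kappa\ge\kappa^0$, the pair $(\varphi^0,\lambda^0)$ belongs to the identified set. By \eqref{eq:eq}, $\kappa^0(B)=0$ implies $\kappa(B)=0$, so every $\lambda\in\Lambda$ vanishes wherever $\lambda^0$ does. By the product structure, $\theta$ is constant on the identified set if and only if $\varphi^-=\varphi^+$ on the support of $\lambda^0$ and $\sum\varphi^0\lambda$ is constant on $\Lambda$.

The first condition says that $\kappa^{\bar m}$ agrees with its g-formula version on $(y,1]$ and $[0,y)$ for almost every $y$. By \eqref{eq:eq} and Fubini's theorem, this holds exactly when the conditional survival function of $Y$ takes only the values $0$ and $1$ at almost every override with $\psi_k\neq\id$. This is (i). By Step 4, the second condition says that $\kappa^\star$ agrees with its g-formula version on all upper and lower level sets of $\varphi^0$. By \eqref{eq:eq}, this is (ii).
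\end{proof}

\section{Direct and indirect effects (Theorem~\ref{thm:effects} and Proposition~\ref{prop:trial})}\label{s:effects}

\begin{proof}[Proof of Theorem~\ref{thm:effects}]
In any model satisfying Assumption~\ref{as:target}, the conditional law of $Y_K$ is some $\rho\in\mathcal R(\bar m)$. Starting Step 1 of Section~\ref{s:main} from this $\rho$ gives $(\varphi'(\bar m),\varphi^\star(\bar m))\in\mathcal D(\bar m)$. Step 1 also gives $\lambda'\in\Lambda'$ and $\lambda^\star\in\Lambda^\star$. Assumption~\ref{as:distinct} has not been used.

Conversely, choose $\rho\in\mathcal R(\bar m)$ for each $\bar m$, and choose an order for every plan of both policies. Carry out Step 2, starting the outcome plans from $\tilde\nu_K=\rho$. Modify the model of Step 3 as follows.
\begin{itemize}
\item The default natural value of the last treatment is $a^\circ$.
\item After a departure at a treatment node $k$, the natural mediators are drawn from the law for $\d'$ if the input at that node equals $\d'(E_k,H_k)$, and from the law for $\d^\star$ otherwise.
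\item After a departure at node $K$, the outcome is drawn from $\rho(H_K,E_K)$.
\item After an earlier departure, let $h$ be the input history preceding the last treatment. Let $a=A_\tau$ if the departure is at node $K-1$, and $a=a^\circ$ otherwise. The outcome is drawn from the law for $\d'$ if the last treatment in its input equals $\d'_\tau(a,h)$, and from the law for $\d^\star$ otherwise.
\end{itemize}
Plans of $\d'$ always trigger the laws for $\d'$. By Assumption~\ref{as:distinct}(i), a plan of $\d^\star$ triggers its own law in the second rule, and in the fourth rule when the departure is at $K-1$. For earlier departures, the same follows from Assumption~\ref{as:distinct}(ii). The induction of Step 3 therefore applies to every plan. The model satisfies Assumption~\ref{as:target} and attains the chosen vertex of each rectangle, together with the chosen vertices of $\Lambda'$ and $\Lambda^\star$. Mixing over the orders gives the stated product set.

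This set is convex, because the class of models is closed under mixing. Hence the ranges of $DE$ and $IE$ are intervals. The infimum and supremum of $\varphi'(\bar m)-\varphi^\star(\bar m)$ over $\mathcal D(\bar m)$ are $\Delta^-(\bar m)$ and $\Delta^+(\bar m)$, which gives the endpoints for $DE$. The two extreme kernels $\tilde\nu_K$ of Step 2 belong to $\mathcal R(\bar m)$, so the first coordinate of $\mathcal D(\bar m)$ ranges over $[\varphi'^-(\bar m),\varphi'^+(\bar m)]$. For fixed $\varphi'=f$, the maxima of $IE$ and $-IE$ are $\Ch'(f)+\Ch^\star(-f)$ and $\Ch'(-f)+\Ch^\star(f)$. Both are convex in $f$, and so are maximized at vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trial}]
The independence assumption implies Assumption~\ref{as:target} with $\psi_k=\id$ at the treatment nodes. Step 1 then identifies $\lambda'$ and $\lambda^\star$ and places $\varphi'$ in the box.

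For the converse, choose orders and form the laws of Step 2. Generate every variable except $Y$ from its observed conditional law given its input history, using its own independent uniform variable. Give the outcome equation access to the uniform variables of the mediators, so that it can compute each natural mediator along its input history. If these all equal the input mediators $\bar m$, it draws from the observed conditional law of $Y$. Otherwise, let $k$ be the first mediator node at which they differ, with input history $h$ and natural value $e$. The equation then draws from the law $\tilde\nu_k(h,e)$ for $\bar m$.

This model generates $\P$, and the exogenous variable of each treatment is independent of all the others. Consider the outcome plan continued from a pair $(h,e')$ at node $k$, with no mediator override so far. It uses only fresh uniform variables, and its outcome has law $\nu_k(h,e')$. This follows by backward induction: given the next history and natural value, the outcome has law $\tilde\nu_{k+1}$, by construction at a mediator override and by the induction hypothesis otherwise. Lemma~\ref{lem:dist} gives Assumption~\ref{as:target}, and \eqref{eq:upper} shows that the chosen vertex is attained. Mixing preserves the independence of the treatment variables, since the coin need only be given to the outcome equation. It therefore gives the whole box.
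\end{proof}

\section{Trajectory bounds (Theorem~\ref{thm:traj})}\label{s:traj}

For a law $\nu$ with bounded support, put $\pi(\nu,c)=\int(x-c)_+\,d\nu(x)=\int_c^\infty\nu(y,\infty)\,dy$. The next lemma is a form of the classical decomposition of a comonotone sum \citep{DDGKV02}.

\begin{lemma}\label{lem:split}
Let $\nu_1,\ldots,\nu_n$ be laws on compact intervals $I_1,\ldots,I_n$. There are nondecreasing maps $s_j:\sum_iI_i\to I_j$, jointly measurable in their argument and the laws, such that
\[
\sum_js_j(c)=c,\qquad \pi\Big(\bigoplus_j\nu_j,c\Big)=\sum_j\pi(\nu_j,s_j(c)).
\]
\end{lemma}

\begin{proof}
Let $q(u)$ be the vector of quantile functions. Let $q(0-)$ and $q(1+)$ be the vectors of left and right endpoints of the intervals. The segments $[q(u-),q(u+)]$, $u\in[0,1]$, form a curve that is totally ordered coordinatewise. On this curve, the sum of the coordinates takes each value $c\in\sum_iI_i$ exactly once. Let $s(c)$ be that point. It is found by linear interpolation on the segment with $u=(\bigoplus_j\nu_j)(-\infty,c]$, so it is measurable. Since $q(u)$ and $s(c)$ are comparable, $(\sum_jq_j(u)-c)_+=\sum_j(q_j(u)-s_j(c))_+$. Integrate over $u$.
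\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traj}]
Write $X_k^{\bar m}$ for $X_k$ under the outcome plan for $\bar m$. A family of data vectors $x^{\bar m}$, with mediators $\bar m$, is \emph{non-anticipating} if everything preceding $M_t$ depends on $\bar m$ only through $(m_1,\ldots,m_{t-1})$. In any model, the family $X_k^{\bar m}$, $\bar m\in\M(H_k)$, is non-anticipating.

\emph{Step 1: thresholds.} At a mediator node with history $h$, apply Lemma~\ref{lem:split} to the summands of $\T_k(h)$. This gives maps $s_{h,m}:I(h)\to I(h,m)$. For a data vector $x$, let $t_k(c;x)$ be the result of applying to $c$, in time order, the maps at the mediator nodes $j\ge k$, with histories and mediators read from $x$. It is continuous and nondecreasing in $c$, and lies in $[-w_-(\bar m),w_+(\bar m)]$. For any non-anticipating family that begins with $(h,e')$ at node $k$, summing over one mediator at a time gives
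\begin{equation}\label{eq:sum}
\sum_{\bar m\in\M(h,e')}t_{k+1}(c;x^{\bar m})=c.
\end{equation}
Put $\ell_{k,c}(x)=\{w(\bar m)y-t_k(c;x)\}_+$, where $\bar m$ and $y$ are the mediators and outcome in $x$.

\emph{Step 2: validity.} We claim that, for almost every $h$ and all $c\in I(h)$,
\begin{equation}\label{eq:claim}
\sum_{\bar m\in\M(h)}\E[\ell_{k,c}(X_k^{\bar m})\mid H_k=h]\le\pi(\T_k(h),c).
\end{equation}
There is equality at $K+1$. Assume the claim at $k+1$. Fix $(h,e)$ and an assigned value $e'$, and let sums run over $\M(h,e')$. Let $P^{\bar m}$ be the law of $X_{k+1}^{\bar m}$ given $(h,e')$, and $\tilde P^{\bar m}$ the law of $X_k^{\bar m}$ given $(h,e)$. Abbreviate $\ell_c=\ell_{k+1,c}$, $t_c=t_{k+1}(c;\cdot)$, $\Gamma=\Gamma_k(h,e,e')$, and $b=\max I(h,e')$. We show that, almost surely,
\begin{equation}\label{eq:tilt}
\sum\tilde P^{\bar m}\ell_c\le\pi(\tilde\N_k(h,e,e'),c)\qquad\text{for }c\in I(h,e').
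\end{equation}

If $\Gamma=\infty$, then $\tilde\N_k$ is the point mass at $b$. Since $\ell_c\le w_+(\bar m)-t_c$, identity \eqref{eq:sum} bounds the left side by $b-c$, as required.

If $\Gamma<\infty$, write $\pi(c)=\pi(\N_k(h,e'),c)$. The induction hypothesis and the tower rule give $\sum P^{\bar m}\ell_c\le\pi(c)$. The measure $D^{\bar m}=\tilde P^{\bar m}-P^{\bar m}/\Gamma$ satisfies $0\le D^{\bar m}\le(\Gamma-1/\Gamma)P^{\bar m}$. For $c'\in[c,b]$, we have $\ell_c\le\ell_{c'}+t_{c'}-t_c$. Applying \eqref{eq:sum} under both conditional laws gives $\sum D^{\bar m}(t_{c'}-t_c)=(1-1/\Gamma)(c'-c)$. Therefore
\[
\sum\tilde P^{\bar m}\ell_c\le\pi(c)/\Gamma+(\Gamma-1/\Gamma)\pi(c')+(1-1/\Gamma)(c'-c).
\]
We minimize over $c'$, as in the variational formula of \citet{RU00}. The survival function $S$ of $\N_k(h,e')$ is nonincreasing, so the minimum is
\[
\int_c^b\Big[S(y)/\Gamma+\min\{(\Gamma-1/\Gamma)S(y),\,1-1/\Gamma\}\Big]dy=\int_c^b\psi^\Gamma\{S(y)\}\,dy.
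\]
This proves \eqref{eq:tilt}.

At a treatment node, averaging \eqref{eq:tilt} over $E_k$ gives \eqref{eq:claim}. At a mediator node, apply \eqref{eq:tilt} with $e'=m$ and threshold $s_{h,m}(c)$, average over $E_k$, sum over $m$, and use Lemma~\ref{lem:split}. This completes the induction.

Now take $k=1$ and $c=-\sum_{\M}w_-$. Every threshold then equals $-w_-(\bar m)$, so the positive parts are inactive. The expectation of \eqref{eq:claim} reads $\sum w\varphi-c\le\V(w)-c$.

\emph{Step 3: extreme tables.} A \emph{table} below a history $g$ is a non-anticipating family $(x^{\bar m})_{\bar m\in\M(g)}$ of data vectors beginning with $g$. It also records, without anticipation, a natural value for each later treatment, from which $\d'$ produces the treatment shown. Its \emph{score} is $\sum w(\bar m)y^{\bar m}$.

We construct laws $\Xi_k(h)$, $\Pi_k(h,e')$, and $\tilde\Pi_k(h,e,e')$ on tables, whose scores have laws $\T_k(h)$, $\N_k(h,e')$, and $\tilde\N_k(h,e,e')$. Let $\Xi_{K+1}(x)$ be the point mass at the table consisting of $x$ alone, and proceed backward.
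\begin{itemize}
\item Put $\Pi_k(h,e')=\E[\Xi_{k+1}(H_{k+1})\mid H_k=h,E_k=e']$.
\item For $\Gamma=\Gamma_k(h,e,e')<\infty$, define $\tilde\Pi_k$ by drawing a score from $\tilde\N_k$, and then a table from $\Pi_k$ conditionally on that score. By Lemma~\ref{lem:dist}, $\Pi_k/\Gamma\le\tilde\Pi_k\le\Gamma\Pi_k$. For $\Gamma=\infty$, use a table with default covariates and natural treatments, and with $y^{\bar m}=\one\{w(\bar m)>0\}$.
\item At a treatment node, define $\Xi_k(h)$ by drawing $e$ from the law of $E_k$ given $h$, recording it, and drawing a table from $\tilde\Pi_k(h,e,\d'(e,h))$.
\item At a mediator node, consider for each $m$ the law $\E[\tilde\Pi_k(h,E_k,m)\mid H_k=h]$. Draw their scores by applying their quantile functions to one common uniform variable. Draw each table conditionally on its score, and join the tables to obtain $\Xi_k(h)$.
\end{itemize}

\emph{Step 4: attainment.} Use the model of Step 3 in Section~\ref{s:main}, with the same natural mediators, so that the mediator plan satisfies Assumption~\ref{as:target} and $\lambda=\lambda^\sigma$. Change the remaining equations as follows. After a departure at node $k$, draw one table from $\tilde\Pi_k(H_k,E_k,e')$. Here $e'=\d'(E_k,H_k)$ at a treatment node, and $e'$ is the input value at a mediator node. Later covariates, natural treatments, and the outcome are read from the table using the input mediators so far. This is well defined because the table is non-anticipating.

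By backward induction, the law of $X_k^{\bar m}$ given $(h,e)$ is the $\bar m$-marginal of $\tilde\Pi_k(h,e,\delta(e,h))$, and the law of $X_{k+1}^{\bar m}$ given $(h,e')$ is the $\bar m$-marginal of $\Pi_k(h,e')$. Indeed, the first statement holds by construction at an override, and follows from the second when there is none. Averaging the first over $E_k$ gives the $\bar m$-marginal of $\Xi_k(h)$, and averaging over $H_k$ gives the second statement at $k-1$. Thus Assumption~\ref{as:traj} holds, and $\sum w\varphi$ equals the expected score $\V(w)$. Mixing over $\sigma$ attains this value together with any $\lambda\in\Lambda$. Step 1 of Section~\ref{s:main} excludes every other $\lambda$.

The function $\V$ is a support function and hence convex. The extremes of $\theta$ are therefore attained at vertices of $\Lambda$, and they are as stated. Mixing the two extreme models gives every value between them, by continuity.
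\end{proof}

\section{Hardness (Theorem~\ref{thm:hard})}\label{s:hard}

\begin{proof}
We reduce from the maximum cut problem for unweighted graphs, which is NP-hard \citep{GJS76}. The link between cuts and bilinear forms on cubes is classical; see \citet{AN06}. Take a graph on $n$ vertices, with Laplacian $\mathbf L$ and maximum cut size $\gamma$. Since $\mathbf L$ is positive semidefinite,
\[
\max_{x,x'\in[-1,1]^n}x^\top\mathbf Lx'=\max_{x\in\{-1,1\}^n}x^\top\mathbf Lx=4\gamma.
\]
Let $p$ be the law on $\{0\}\cup(\{1,\ldots,n\}\times\{-1,1\})$ with $p(0)=1/2$ and $p(i,s)=1/(4n)$. Let $A$, $Z$, and $M$ be independent, with $A$ a fair coin and $Z,M\sim p$. Let $Y=F(Z,M)$, where
\[
F((i,s),(j,s'))=\tfrac12(1+ss'\mathbf L_{ij}/n),
\]
and $F=1/2$ if either argument is $0$. This table has size polynomial in $n$.

Under Assumption~\ref{as:traj} at the mediator node, $Y(1,m)=F(Z(1),m)$ almost surely given $A=1$. By the assumption at the treatment node, the same holds given $A=0$. The laws of $Z(1)$ and $M(0)$ have the forms $p(1+r)/2$ and $p(1+r')/2$, with $r$ and $r'$ taking values in $[1/2,2]$. Put
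\[
x_i=\tfrac23\{r(i,1)-r(i,-1)\}\in[-1,1],
\]
and define $x'$ from $r'$ in the same way. The probabilities of $Z(1)=(i,1)$ and $Z(1)=(i,-1)$ differ by $3x_i/(16n)$, and likewise for $M(0)$. Hence
\begin{equation}\label{eq:cut}
\theta=\frac12+\frac1{2n}\Big(\frac3{16n}\Big)^2x^\top\mathbf Lx'\le\frac12+\frac{9\gamma}{128n^3}.
\end{equation}

To attain this bound, let $x\in\{-1,1\}^n$ describe a maximum cut. Set $r(i,x_i)=2$, $r(i,-x_i)=1/2$, and $r(0)=3/4$, so that $r$ has mean one under $p$. Define the laws $p_1=(2r-1)p$ and $p_0=(2-r)p$. They satisfy
\[
\tfrac13p_1+\tfrac23p_0=p,\qquad \tfrac23p_1+\tfrac13p_0=rp.
\]
Let $D$ be a hidden binary variable with $\Pr(D=1\mid A=1)=1/3$ and $\Pr(D=1\mid A=0)=2/3$. Given $(A,D)$, draw independently
\[
Z(1)\sim p_D,\qquad M(0)\sim p_{1-D},\qquad Z(0)\sim p,\qquad M(1)\sim p.
\]
Take $U_Z=(Z(0),Z(1))$, $U_M=(M(0),M(1))$, $U_Y$ constant, and $Y=F(Z,M)$. This model generates $\P$ and has $r'=r$, so there is equality in \eqref{eq:cut}.

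The laws of $(U_Z,U_M,U_Y)$ given $A=0$ and given $A=1$ mix the same two laws, with weights $(2/3,1/3)$ and $(1/3,2/3)$. Their ratio therefore lies in $[1/2,2]$. So the model satisfies the assumptions on exogenous variables in the theorem, and these imply the assumptions of Theorem~\ref{thm:traj}. Under either set of assumptions, the upper endpoint is $1/2+9\gamma/(128n^3)$, which determines $\gamma$.
\end{proof}

\end{document}
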